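# The free electron gas on a circle at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed expression for the canonical partition function of $N$ free polarized electrons on a circle. Its relative error is $O(1/N)$ uniformly in temperature and density, from the classical gas down to the ground state. The expression is the first term of an expansion to all orders in $1/N$ with the same uniformity, and it extends to a magnetic flux and to Sutherland's inverse square interaction. For the free gas we then find the necessary and sufficient condition under which the eigenfunction expansion of the density matrix can be truncated while the thermodynamic limit is being taken.

## I. Introduction

Textbooks usually reach the canonical partition function of a quantum gas from the grand canonical one, by the saddle point method of Darwin and Fowler [1]. That method needs large fluctuations of the particle number, and it breaks down when the temperature is comparable with the level spacing. Fantoni [2] worked directly with $N=2p+1$ free polarized electrons on a circle. He kept the plane waves with $|n|\le q$, set $q=p$, and obtained a closed expression which describes only the ground state. He concluded that at finite temperature the limits in $q$ and $p$ must be taken one after the other. Here we give one expression valid at every temperature, and we determine exactly when the two limits can be taken together.

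Earlier studies treat separate ranges of temperature.

- At fixed temperature and density the bulk free energy is well known, and Sutherland [3] extended it to the inverse square interaction.
- At temperatures of order $1/N$ the gas is a Luttinger liquid [4]. The $1/N$ expansion of the free gas in this range is that of Gross and Taylor [5] for Yang–Mills theory on a torus. It was proved by Lemoine and Maïda [6], and extended to the interacting gas by Lemoine [7] under the name of Jack heat trace. The remainder in [7] is uniform while $N$ times the temperature stays in a compact subset of $(0,\infty)$. A double scaling limit leaving this range is proposed for study in [8].
- For the free gas Griguolo, Seminara and Szabo [9] related the two ranges by a saddle point argument which neglects higher instantons. They recovered in this way the asymptotics of torus coverings of Eskin and Okounkov [10].

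Our expansion covers both ranges and all the others with a single error bound. To our knowledge such a bound is new already at leading order for the free gas.

We study $Z_N={\rm tr}\,e^{-\beta\hat H}$ for $N$ particles on a circle of length $L$, at density $\rho=N/L$ and inverse temperature $\beta$. We write $\lambda$ for $\hbar^2$ divided by twice the mass, and $w_+=\max(w,0)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants. Unless stated otherwise, the constants $C,c$ and those implied by $O$, $\asymp$ and "large enough" depend only on the coupling $g$ and on the order of the expansion.

## II. A uniform derivation

Consider, for $g>0$ and a flux $|\varphi|\le1/2$, the Hamiltonian
$$
\hat H=\lambda\sum_j\Big(-i\frac{\partial}{\partial x_j}+\frac{2\pi\varphi}{L}\Big)^2+\lambda\sum_{i<j}\frac{2g(g-1)(\pi/L)^2}{\sin^2[\pi(x_i-x_j)/L]} .
$$
It acts on $\prod_{i<j}|\sin[\pi(x_i-x_j)/L]|^g$ times the symmetric trigonometric polynomials. There is a complete set of eigenstates, one for each sequence of integers $m_1\ge\dots\ge m_N$, with energies $\lambda(2\pi/L)^2\sum_jk_j^2$ (see [11], and Sec. 2.1 of [7] for completeness). Thus
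$$
Z_N=\sum_{m_1\ge\dots\ge m_N}e^{-h^2\sum_jk_j^2},\qquad k_j=m_j+\varphi+g\Big(\frac{N+1}2-j\Big),\qquad h=\frac{2\pi\sqrt{\beta\lambda}}L. \tag{2.1}
$$
Free polarized electrons with periodic boundary conditions correspond to $g=1$, with $\varphi=0$ for odd $N$ and $\varphi=1/2$ for even $N$. The $k_j$ are then arbitrary distinct integers.

The temperature can be compared with the Fermi energy or with the level spacing at the Fermi points. The corresponding parameters are
$$
y=Nh=2\pi\rho\sqrt{\beta\lambda},\qquad s=Nh^2=y^2/N. \tag{2.2}
$$
Define $P(t)>0$ and $\Phi(w)$ by Sutherland's equations [3],
$$
e^{-P}+e^{t-gP}=1,\qquad \Phi(w)=\int_{-\infty}^\infty P(w-\xi^2)\,d\xi. \tag{2.3}
$$
The function $\Phi'$ increases from $0$ to $\infty$ (see Appendix A). The logarithm of the fugacity $w$, the bulk free energy per particle $f$ and the bulk number variance $V$ are given by
$$
\Phi'(w)=y,\qquad \beta f=w-\frac{\Phi(w)}y,\qquad V=\frac{N\Phi''(w)}y. \tag{2.4}
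$$
Finally let
$$
\Theta(s)=\frac{1+2\sum_{n\ge1}e^{-\pi^2n^2/s}\cos(2\pi n\varphi)}{\prod_{n\ge1}\big(1-e^{-4\pi^2n/(gs)}\big)^2}. \tag{2.5}
$$

Our main result is the following. *For each $g>0$ there are functions $A_k(y)$ and $B_k(s)$, $k\ge1$, bounded on $(0,\infty)$, such that for every $M\ge0$ and all $N$ large enough*
$$
\boxed{\,Z_N=\frac{e^{-\beta Nf}}{\sqrt{2\pi V}}\;e^{g(g-1)s/12}\,\Theta(s)\,\exp\Big[\sum_{k=1}^M\frac{A_k(y)+B_k(s)}{N^k}+O\big(N^{-M-1}\big)\Big]\,} \tag{2.6}
$$
*uniformly in $\beta>0$, $L>0$ and $\varphi$. The $A_k$ do not depend on $\varphi$, and the $B_k$ are bounded uniformly in $\varphi$.*

To prove it we set
$$
W=\ln Z_N+\frac{g^2sN^2}{12}-\frac12\ln\frac{g^2s}{4\pi}, \tag{2.7}
$$
and use two expansions of $W$ whose ranges overlap.

The first is proved in Appendices A and B. Whenever $s+1/N$ is small enough,
$$
W=\sum_{k=-1}^MN^{-k}\psi_k(y)+O\big((s+1/N)^{M+1}\big). \tag{2.8}
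$$
Here $\psi_{-1}=-\beta f+g^2y^2/12$, $\psi_0=-\frac12\ln(g^2y\Phi''/2)$, and $\psi_k=O((1+y^2)^k)$ for $k\ge1$. The $\psi_k$ do not depend on $\varphi$, and they have complete asymptotic series
$$
\psi_k(y)\sim\sum_{l\ge0}\gamma_{kl}\,y^{2(k-l)},\qquad y\to\infty,\quad k\ge-1. \tag{2.9}
$$

The second is proved in Appendix C. Whenever $s\ge N^{-1/5}$ and $N$ is large enough,
$$
W=\sum_{l=0}^MN^{-l}c_l(s)+O\Big(\Big[\frac{1+s^{-3}}N\Big]^{M+1}\Big),\qquad c_0=\frac{\pi^2}{3gs}+\frac{g(g-1)s}{12}+\ln\Theta(s), \tag{2.10}
$$
with $c_l=O((1+s^{-3})^l)$ for $l\ge1$.

We first show that the overlap forces
$$
c_l(s)\sim\sum_{k\ge-1}\gamma_{kl}\,s^{k-l},\qquad s\to0, \tag{2.11}
$$
with the same coefficients as in (2.9), uniformly in $\varphi$. Assume this for all indices smaller than $l$. Fix an integer $m\ge5$ and, for small $s$, choose $N=\lceil s^{-m}\rceil$, so that both expansions apply. Use (2.10) to order $l$ and (2.8) to order $M=m(l+1)$, where its error is $O(N^{-l-1})$. By (2.9),
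$$
N^{-k}\psi_k(y)=\sum_{j=0}^l\gamma_{kj}N^{-j}s^{k-j}+O\big(s^k(Ns)^{-l-1}\big).
$$
Subtracting the two expressions for $W$ gives
$$
\sum_{j=0}^lN^{-j}\Big[c_j(s)-\sum_{k=-1}^M\gamma_{kj}s^{k-j}\Big]=O\big(s^{-3l-3}N^{-l-1}\big).
$$
By assumption the terms with $j<l$ are $O((Ns)^{-j}s^{M+1})=O(N^{-l-1})$. So the bracket with $j=l$ is $O(s^{m-3l-3})$. Since $m$ is arbitrary, (2.11) follows.

Next we form the additive composite of the two expansions, as in the method of matched asymptotics [12]. For $k\ge-1$ and $l\ge0$ define
$$
A_k(y)=\psi_k(y)-\sum_{0\le l<k}\gamma_{kl}y^{2(k-l)},\qquad B_l(s)=c_l(s)-\sum_{-1\le k\le l}\gamma_{kl}s^{k-l}. \tag{2.12}
$$
For positive indices these functions are bounded. This follows from (2.9) and (2.11) when $y\ge1$ and $s\le1$ respectively, and from the bounds on $\psi_k$ and $c_l$ otherwise. Moreover $A_{-1}=\psi_{-1}$ and $A_0=\psi_0$. Since $\ln\Theta$ is exponentially small as $s\to0$, we also have $B_0=g(g-1)s/12+\ln\Theta$.

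Put $T_{kl}=\gamma_{kl}N^{-k}y^{2(k-l)}=\gamma_{kl}N^{-l}s^{k-l}$. With $-1\le k\le M$ and $0\le l\le M$ in all sums, let
$$
W_M=\sum_k\frac{A_k}{N^k}+\sum_l\frac{B_l}{N^l}=\sum_k\frac{\psi_k}{N^k}+\sum_l\frac{c_l}{N^l}-\sum_{k,l}T_{kl}. \tag{2.13}
$$
If $s\le N^{-1/5}$, the error in (2.8) is $O(N^{-(M+1)/5})$, and by (2.11)
$$
N^{-l}c_l-\sum_kT_{kl}=O(N^{-l}s^{M+1-l})=O(N^{-(M+1)/5}).
$$
If $s\ge N^{-1/5}$, the error in (2.10) is $O(N^{-2(M+1)/5})$. Now $y^2\ge N^{4/5}$, so by (2.9)
$$
N^{-k}\psi_k-\sum_lT_{kl}=O(N^{-k}y^{2(k-M-1)})=O(N^{-(4M+3)/5}).
$$
Hence $W-W_M=O(N^{-(M+1)/5})$ for all $s>0$. Apply this with $5M+4$ in place of $M$, and drop the terms of order higher than $M$, whose coefficients are bounded. We get $W=W_M+O(N^{-M-1})$, which is (2.6).

For example, take the free gas. Then $P=\ln(1+e^t)$ and $\Phi^{(n)}=\sqrt\pi\,\ell_{3/2-n}$, where $\ell_r=-{\rm Li}_r(-e^w)$ are the Fermi–Dirac integrals. In this case $c_1=0$ (Appendix C), so $B_1=0$. Also $\gamma_{10}=0$ by (2.10) and (2.11), so $A_1=\psi_1$, which is given by (B3). Equation (2.6) with $M=1$ becomes
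$$
Z_N=\sqrt{\frac{\ell_{1/2}}{2\pi N\ell_{-1/2}}}\;\Theta(s)\,\exp\Big[N\Big(\frac{\ell_{3/2}}{\ell_{1/2}}-w\Big)+\frac{A_1}N+O(N^{-2})\Big], \tag{2.14}
$$
$$
\ell_{1/2}=\rho\sqrt{4\pi\beta\lambda},\qquad A_1=\ell_{1/2}\Big(\frac{\ell_{-5/2}}{8\ell_{-1/2}^2}-\frac{5\ell_{-3/2}^2}{24\ell_{-1/2}^3}\Big).
$$
As $\beta\to0$ we have $A_1\to-1/12$, which is Stirling's correction to $1/N!$. So the order $1/N$ of the error at $M=0$ cannot be improved. As $\beta\to\infty$ at fixed odd $N$, the bulk term gives the energy $N\pi^2\lambda\rho^2/3$ and $\Theta$ adds $-\pi^2\lambda\rho^2/(3N)$. Their sum is the free energy $\frac{\pi^2}3\lambda\rho^2(N^2-1)/N$ found in [2].

## III. The two limits

Consider again the free gas, with $N=2p+1$. Let $K_q$, $q\ge p$, be the density matrix built from the plane waves with $|n|\le q$, as in [2]. Put $Z_{N,q}={\rm tr}\,K_q$ and $R=Z_{N,q}/Z_N$. Both $K_q$ and $e^{-\beta\hat H}$ are diagonal in the basis of Slater determinants, so in trace norm
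$$
\big\|K_q/Z_{N,q}-e^{-\beta\hat H}/Z_N\big\|_1=2(1-R). \tag{3.1}
$$
A joint limit therefore gives the right partition function and the right state exactly when $R\to1$.

We claim that *along any sequence with $p\to\infty$, with $q\ge p$, $\beta$ and $L$ varying arbitrarily,*
$$
R\to1\quad\Longleftrightarrow\quad\min(1,y)\sum_{n>q}e^{-h^2(n^2-p^2)}\to0. \tag{3.2}
$$

Indeed $Z_N$ is the elementary symmetric function $e_N$ of the variables $z_n=e^{-h^2n^2}$. Let $\sigma=\sum_{|n|>q}z_n$. Counting the states with exactly one, or with at least one, particle beyond the cutoff gives
$$
Z_{N,q}+\sigma Z_{N-1,q}\le Z_N\le Z_{N,q}+\sigma Z_{N-1}.
$$
By Newton's inequality $e_{N-1}^2\ge e_Ne_{N-2}$, the ratio $e_{N-1}/e_N$ is nonincreasing in each variable. So $Z_{N-1,q}/Z_{N,q}\ge Z_{N-1}/Z_N$, and
$$
1-\Lambda\le R\le\frac1{1+\Lambda},\qquad \Lambda=\sigma\,\frac{Z_{N-1}}{Z_N}. \tag{3.3}
$$
It remains to show that $Z_{N-1}/Z_N\asymp\min(1,y)e^{h^2p^2}$.

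For $s\ge1$ we have $y\ge1$, and the estimate follows from (C3), since $\beta$ times the difference of the two ground state energies is $h^2p^2$.

For $s\le1$ we use (2.6), where now $\Theta\asymp1$. At fixed $h$, the first two derivatives of $\beta Nf$ with respect to $N$ are $w$ and $1/V\asymp s+1/N$ (see Appendix B). Hence $Z_{N-1}/Z_N\asymp e^w$. By (A3) and (B6), $e^w\asymp\min(1,y)e^{y^2/4}$. Finally $0\le y^2/4-h^2p^2\le s/2$. This proves (3.2).

For the choice $q=p$ of [2], Eq. (C3) and the state with all $m_j=1$ give $1/\mathcal Z(s/2)\le R\le1/(1+e^{-s})$, where $\mathcal Z(s)\to1$ as $s\to\infty$. So this choice is correct if and only if $s\to\infty$, that is $k_BT\ll\lambda\rho^2/N$.

At fixed temperature and density the threshold is sharp. For any real $b$,
$$
q=\frac Ny\Big[\ln N-\tfrac12\ln\ln N+b+o(1)\Big]^{1/2}\quad\Longrightarrow\quad R\to\exp\big(-e^{w-b}/y\big). \tag{3.4}
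$$
To see this, divide $\prod_n(1+\zeta z_n)$ by its factors with $|n|>q$ and take the coefficient of $\zeta^N$. The result is
$$
R=\sum_{j=0}^N(-1)^jH_j\frac{Z_{N-j}}{Z_N},\qquad \sum_{j\ge0}H_j\zeta^j=\prod_{|n|>q}(1-\zeta z_n)^{-1}.
$$
Since $h^2q\to0$ and $hq\to\infty$, we have $\sigma=(1+o(1))e^{-h^2q^2}/(h^2q)\to e^{-b}/y$ and $z_{q+1}\to0$. So the product tends to $\exp(\zeta e^{-b}/y)$ uniformly on every disc. For fixed $j$, Eq. (2.6) gives $Z_{N-j}/Z_N\to e^{jw}$. For all $j$, Newton's inequality gives $Z_{N-j}/Z_N\le(Z_{N-1}/Z_N)^j$. Cauchy's estimate for $H_j$ and dominated convergence yield (3.4).

## IV. Conclusions

The canonical partition function of the free electron gas on a circle, and of Sutherland's gas, is the Darwin–Fowler expression multiplied by the explicit factor $e^{g(g-1)s/12}\Theta(s)$, with relative error $O(1/N)$ at every temperature. Each further correction to its logarithm is the sum of a bounded function of $y$ and a bounded function of $s$. The expansion is asymptotic, and we make no claim about its convergence. For $U(N)$ it describes the whole double scaling regime proposed in [8]. The limiting free energy is real analytic in $y$, so the crossover involves no phase transition.

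For the free gas the two limits of [2] need not be taken in succession. They can be taken together precisely under condition (3.2), which at fixed temperature requires a number of plane waves of order $N\sqrt{\ln N}$.

## Appendix A: A difference equation

In this appendix $w$ is any real number, $V=\Phi''(w)/h$ and $\varepsilon=h\sqrt{1+w_+}$. To a real $x$ we associate $\xi=hx$ and $t=w-\xi^2$.

With $v=e^{-P}$ and $\Delta=v+g(1-v)$, Eq. (2.3) gives
$$
P'=\frac{1-v}\Delta,\qquad v'=-\frac{v(1-v)}\Delta,\qquad P''=\frac{v(1-v)}{\Delta^3}>0. \tag{A1}
$$
From $e^t=(1-v)v^{-g}$ we get, for all real $t$,
$$
1-v\asymp\min(1,e^t),\quad v\asymp\min(1,e^{-t/g}),\quad P=O(e^t),\quad P-t/g=O(e^{-t/g}). \tag{A2}
$$
Integration over $\xi$ gives
$$
\Phi'\asymp\min(1,e^w)\sqrt{1+w_+},\qquad \Phi''\asymp\frac{\min(1,e^w)}{\sqrt{1+w_+}},\qquad \int|\xi|^je^{-c|t|}d\xi=O\big((1+w_+)^{\frac{j-1}2}\big). \tag{A3}
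$$
In particular $V\asymp\min(1,e^w)/\varepsilon$, so $\varepsilon=O(1/V)$. From now on $V$ is large.

By the implicit function theorem, $1-v$ is holomorphic in $e^t$ near $e^t=0$, and $v$ is holomorphic in $e^{-t/g}$ near $e^{-t/g}=0$, each with a simple zero. So there are $\delta,t_0>0$ such that $P$ extends holomorphically to
$$
D=\{t+i\theta:\ |\theta|\le\delta\ \text{ or }\ t\le-t_0\}.
$$
On $D$ we have $|\Delta|\ge c$, and the upper bounds in (A2) persist. By (A1), $|P^{(n)}(t+i\theta)|\le CP''(t)$ for $n\ge2$. Also $P(t+i\theta)=e^{t+i\theta}+O(e^{2t})$ for $t\le-t_0$. Decreasing $\delta$ and then increasing $t_0$, we obtain
$$
{\rm Re}\,P(t+i\theta)-P(t)\le\begin{cases}-\theta^2P''(t)/4,&|\theta|\le\delta,\\ -c\,e^t,&\delta\le|\theta|\le\pi,\ \ t\le-t_0.\end{cases} \tag{A4}
$$

*The equation.* Let
$$
G_\theta(x)=\sum_{n\ge0}e^{n(w+i\theta)}\sum_{k_1,\dots,k_n}e^{-h^2\sum_jk_j^2},
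$$
where $x-k_1$ and all the $k_j-k_{j+1}-g$ are nonnegative integers. Since $\sum_jk_j^2\ge g^2(n^3-n)/12$, the series converges absolutely and $G_\theta(x)\to1$ as $x\to-\infty$. By (2.1), the coefficient of $e^{N(w+i\theta)}$ tends to $Z_N$ when $x\to\infty$ in $\varphi+g(N-1)/2+\mathbb Z$. Separating the terms with $k_1=x$ gives
$$
G_\theta(x)=G_\theta(x-1)+e^{t+i\theta}G_\theta(x-g). \tag{A5}
$$
For integer $g$ this recursion is familiar in exclusion statistics [13].

*An approximate solution.* We try the WKB form
$$
e^{S_\theta(x)},\qquad S_\theta(x)=\frac1h\int_{-\infty}^{hx}\mathcal P\,d\xi,\qquad \mathcal P=\sum_{k=0}^mh^kP_k,
$$
where $m\ge2$, $P_0=P$, and all functions are evaluated at $w+i\theta$. When $e^{S_\theta}$ is inserted in (A5), the left side minus the right side equals $r_\theta e^{S_\theta}$, with
$$
r_\theta=v(1-e^{-J_1})+(1-v)(1-e^{-J_g}),\qquad J_b=\int_0^b\mathcal P(\xi-hu)\,du-bP. \tag{A6}
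$$
We choose the $P_k$ so that the Taylor coefficients of $r_\theta$ in $h$, at fixed $\xi$ and $w$, vanish through order $m$.

Let $\partial$ be the total derivative in $\xi$. The coefficient of $h^k$ is $\Delta P_k$ plus a polynomial in $v$ and in the $\partial^nP_j$ with $j<k$ and $j+n\ge1$. In each monomial the numbers $j+n$ add up to $k$. This determines $P_k$.

Let $\mathcal R$ be the ring of polynomials in $v$ and $1/\Delta$. By (A1), the derivative in $t$ maps $\mathcal R$ into $v(1-v)\mathcal R$. Induction then shows that, for $j+n\ge1$, $\partial^nP_j$ is a polynomial in $\xi$ of degree at most $j+n$, with the parity of $j+n$ and with coefficients in $(1-v)\mathcal R$.

Setting $v=0$ in these coefficients commutes with $\partial$, and it sends $\partial P$ to $\partial(t/g)$. It turns the recursion into the one for the equation $J_g=0$ with $P$ replaced by $(t+i\theta)/g$. Direct integration shows that this equation is solved by
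$$
\mathcal P^*=(t+i\theta)/g-h\xi-gh^2/6 .
$$
Consequently $P_1+\xi$, $P_2+g/6$ and the $P_k$ with $k\ge3$ have coefficients in $v\mathcal R$.

For $k,n\ge1$ the coefficients of $\partial_w^nP_k$ lie in $v(1-v)\mathcal R$. So (A2) and (A3) give
$$
h^{k-1}\int|\partial_w^nP_k|\,d\xi=O(\varepsilon^{k-1}), \tag{A7}
$$
the integral being taken over the $\xi$ for which $t+i\theta\in D$.

*The residual.* Let $x_*=-\sqrt{w_++t_0}/h$. Suppose that either $|\theta|\le\delta$, or $|\theta|\le\pi$ and $x\le x_*$. Then all the arguments in (A6) lie in $D$, and we claim that
$$
r_\theta(x)=O(\varepsilon^{m+1}e^{-c|t|}). \tag{A8}
$$
Replace $h$ by $\tau h$, with $0\le\tau\le1$, at fixed $\xi$ and $w$. By Taylor's formula it is enough to bound $\partial_\tau^{m+1}r_\theta$. Put $\eta=h(1+|\xi|)$. Since $\xi^2\le w_++|t|$, we have $\eta\le2\varepsilon\sqrt{1+|t|}$. The shifts of $\xi$ in (A6) change $t$ by $O(\eta)$.

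For $t\le0$, the degree bounds and (A2) give, for $0\le n\le m+1$,
$$
\partial_\tau^nJ_b=O\big(\eta^n(1+\eta)^me^{t+C\eta}\big)=O(\varepsilon^ne^{-c|t|}),
$$
and (A8) follows.

For $t\ge0$, write $J_b=J_b^*+\tilde J_b$, where $J_b^*$ is computed from $\mathcal P^*$ and $(t+i\theta)/g$. The same estimate, with $e^{-t/g}$ in place of $e^t$, gives $\partial_\tau^n\tilde J_b=O(\varepsilon^ne^{-ct})$. Furthermore $J_g^*=0$, $J_1^*=O(\eta)$ and $\partial_\tau^nJ_1^*=O(\eta^n)$ for $n\ge1$. In (A6) the exponential $e^{-J_1}$ is multiplied by $v=O(e^{-t/g})$, which absorbs $e^{C\eta}$ and the powers of $1+t$. This proves (A8).

As a function of $x$, $e^{-c|t|}$ is bounded by $1$ and monotone on each of at most four intervals, and by (A3) its integral is $O(1/\varepsilon)$. Hence, for any sequence of points $x_i$ in the range of (A8) with gaps at least $\min(1,g)$,
$$
\sum_i|r_\theta(x_i)|=O(\varepsilon^m). \tag{A9}
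$$

*Comparison with the exact solution.* Let $U=e^{S_0}/G_0$. By (A5), $(1-r_0(x))U(x)$ is a convex combination of $U(x-1)$ and $U(x-g)$. Therefore
$$
|\ln U(x)|\le2|r_0(x)|+\max\{|\ln U(x-1)|,|\ln U(x-g)|\}.
$$
Iterating towards $-\infty$, where $U\to1$, and using (A9), we get $\ln U=O(\varepsilon^m)$ for all $x$.

In the same way $d=|G_\theta-e^{S_\theta}|/G_0$ vanishes at $-\infty$ and satisfies
$$
d(x)\le|r_\theta(x)|\,\frac{|e^{S_\theta(x)}|}{G_0(x)}+\max\{d(x-1),d(x-g)\}.
$$
By (A7) the terms with $k\ge1$ contribute $O(1)$ to $S_\theta-S_0$. So (A4) gives ${\rm Re}\,S_\theta\le S_0+C$, and $d=O(\varepsilon^m)$ throughout the range of (A8).

Now let $\delta\le|\theta|\le\pi$. For $x_*-\max(1,g)\le x\le x_*$ we have $\xi^2\le w_++C$, hence
$$
\frac1h\int_{-\infty}^{hx}e^t\,d\xi\ge c\,\frac{e^{w-w_+}}\varepsilon\asymp V .
$$
By (A4), $|G_\theta|/G_0=O(e^{-cV}+\varepsilon^m)=O(V^{-m})$ on this interval. By (A5), the value of $|G_\theta|/G_0$ at $x$ is at most the larger of its values at $x-1$ and $x-g$. So the same bound holds for all $x>x_*$.

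Finally let $x\to\infty$. The $P_k$ with odd $k$ are odd in $\xi$, so for $|\theta|\le\delta$ the exponent $S_\theta$ tends to $\Sigma(w+i\theta)$, where
$$
\Sigma=\sum_{0\le2j\le m}h^{2j-1}\Phi_j,\qquad \Phi_j=\int_{-\infty}^\infty P_{2j}\,d\xi,\qquad \Phi_0=\Phi .
$$
Fourier inversion in $\theta$ gives
$$
Z_N=\int_{-\delta}^\delta e^{\Sigma(w+i\theta)-N(w+i\theta)}\frac{d\theta}{2\pi}+O\big(V^{-m}e^{\Sigma(w)-Nw}\big). \tag{A10}
$$
By (A4) and (A7), the modulus of the integrand is at most $Ce^{\Sigma(w)-Nw-V\theta^2/4}$.

## Appendix B: The saddle point

Choose $w$ as in (2.4). By (A3), $N/V=\Phi'/\Phi''\asymp1+w_+\asymp1+y^2$, that is
$$
1/V\asymp s+1/N. \tag{B1}
$$
So Appendix A applies when $s+1/N$ is small. We take $m=M+2$ there.

For $j=0$, $n\ge3$, and for $j\ge1$, $n\ge0$, define
$$
\kappa_{jn}=h^{2j-1}\Phi_j^{(n)}(w)\,V^{-n/2}=O\big(V^{-(2j-1+n/2)}\big), \tag{B2}
$$
and call $2j-1+n/2$ its weight. For $j=0$ the bound follows from $|P^{(n)}|\le CP''$, and for $j,n\ge1$ from (A7). In both cases it persists at $w+i\theta$ with $|\theta|\le\delta$. For $n=0$ it follows from (A3), because the coefficients of $P_{2j}$ are $O(e^{-c|t|})$. The only exception is the constant $-g/6$ in $P_2$ for $t>0$, which contributes $O(h\sqrt{w_+})=O(\varepsilon)$.

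With $\theta=u/\sqrt V$, the exponent in (A10) has the Taylor expansion
$$
-\beta Nf-\frac{u^2}2+\sum_{j,n}\kappa_{jn}\frac{(iu)^n}{n!}.
$$
By the bound stated after (A10), the relative contribution of $|u|>V^{1/10}$ is smaller than any power of $1/V$. For $|u|\le V^{1/10}$ the correction to the first two terms is bounded. We expand its exponential through weight $M+1/2$, with remainder $O(V^{-M-1}(1+|u|)^C)$. The terms of half-integer weight are odd in $u$ and integrate to zero. Taking the logarithm,
$$
\ln Z_N=-\beta Nf-\tfrac12\ln(2\pi V)+\sum_{k=1}^MQ_k+O(V^{-M-1}),
$$
where $Q_k$ is a polynomial in the $\kappa_{jn}$ with numerical coefficients, homogeneous of weight $k$.

Since $h=y/N$ and $V=N\Phi''/y$, we have $Q_k=N^{-k}\psi_k(y)$ for a function $\psi_k$ of $y$ alone. By (B1) and (B2), $\psi_k=O((1+y^2)^k)$. Together with $sV=y\Phi''$, this proves (2.8). The first correction is
$$
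\psi_1=y\Big(\Phi_1+\frac{\Phi''''}{8\Phi''^2}-\frac{5\Phi'''^2}{24\Phi''^3}\Big). \tag{B3}
$$
For $g=1$ the recursion reduces to $J_1=0$, so $P_2=\partial^2P/12$ and $\Phi_1=0$.

It remains to prove (2.9). If $a(t)=O(e^{-c|t|})$ and $j\ge0$ is an integer, the binomial expansion on $|t|\le w/2$ gives the Sommerfeld series
$$
\int\xi^{2j}a(w-\xi^2)\,d\xi=\int_{-\infty}^w(w-t)^{j-\frac12}a(t)\,dt\sim\sum_{n\ge0}\binom{j-\frac12}{n}w^{j-\frac12-n}\int_{-\infty}^\infty(-t)^na(t)\,dt \tag{B4}
$$
as $w\to\infty$. This applies to the integrand of every $\Phi_j^{(n)}$, once we subtract $t/g$ from $P$, $1/g$ from $P'$ and $-g/6$ from $P_2$ on $t>0$. The subtracted terms integrate to multiples of $w^{3/2}$ and $w^{1/2}$. So every $\Phi_j^{(n)}$ has an asymptotic series in descending odd powers of $\sqrt w$.

By (A2), $\int(P'-g^{-1}\mathbf 1_{t>0})\,dt=0$ and $\int P''dt=1/g$. Therefore
$$
\Phi=\frac{4w^{3/2}}{3g}\big(1+O(w^{-2})\big),\qquad \Phi'=\frac{2\sqrt w}g\big(1+O(w^{-2})\big),\qquad \Phi''=\frac{1+O(w^{-1})}{g\sqrt w}. \tag{B5}
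$$
Inverting $y=\Phi'(w)$, we find that $\sqrt w$ has a series in descending odd powers of $y$, with
$$
w=g^2y^2/4+O(y^{-2}). \tag{B6}
$$
So $y^{2j-1}\Phi_j^{(n)}$ and $V/N$ have series in descending even powers of $y$. Only integer powers of $V$ occur in $Q_k$, so the same is true of every $\psi_k$.

The leading power is at most $y^{2k}$. For $k\ge1$ this follows from the bound on $\psi_k$. For the other two, (B5) and (B6) give $\psi_{-1}=O(y^{-2})$ and $\psi_0\to0$. This proves (2.9).

## Appendix C: Excitations at the two Fermi points

We use the coordinates and the domination argument of [6,7], adding the flux and keeping track of the dependence on $s$.

Put $n=m_{\lceil N/2\rceil}$ and write $m_j=n+\mu_j-\nu_{N+1-j}$. Here $\mu$ and $\nu$ are integer partitions with at most $\lceil N/2\rceil-1$ and $\lfloor N/2\rfloor$ parts respectively. We call such triples $(n,\mu,\nu)$ admissible. They are in bijection with the eigenstates.

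Let $\omega=n+\varphi$, $|\mu|=\sum_j\mu_j$ and $\chi(\mu)=\sum_j\mu_j[\mu_j+g(1-2j)]$. Expanding the squares in (2.1) gives
$$
h^2\sum_jk_j^2=\beta E_0+s\Big(E+\frac XN\Big),\qquad \beta E_0=s\Big[\frac{g^2(N^2-1)}{12}+\varphi^2\Big], \tag{C1}
$$
$$
E=\omega^2-\varphi^2+g(|\mu|+|\nu|)\ge0,\qquad X=2\omega(|\mu|-|\nu|)+\chi(\mu)+\chi(\nu).
$$
For all triples $|X|\le CE^2$. Indeed $X=0$ if both partitions are empty. Otherwise $E\ge g$, and we use $|\chi(\mu)|\le(1+g)|\mu|^2$.

For admissible triples,
$$
NE+X=\sum_j\big[(m_j+\varphi)^2-\varphi^2\big]+g\sum_j(\mu_j+\nu_j)(N+1-2j)\ge\frac{NE}2. \tag{C2}
$$
In the first sum every term is nonnegative, and at least $N/2$ terms are at least $\omega^2-\varphi^2$, since $n$ is a median. In the second, Chebyshev's sum inequality gives $\sum_j\mu_j(N+1-2j)\ge(N-r)|\mu|$ for a partition with $r\le N/2$ parts.

Summing over all triples, admissible or not, define
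$$
\mathcal Z(s)=\sum e^{-sE}=e^{s\varphi^2}\sum_{n\in\mathbb Z}e^{-s(n+\varphi)^2}\prod_{j\ge1}(1-e^{-gsj})^{-2}.
$$
Then $1\le\mathcal Z(s)\le Ce^{C/s}$, and (C2) gives
$$
1\le e^{\beta E_0}Z_N\le\mathcal Z(s/2). \tag{C3}
$$

Let $\langle\cdot\rangle$ be the average over all triples with weights $e^{-sE}/\mathcal Z(s)$. For $s\le1$, Jensen's inequality gives $\langle e^{s^2E/2}\rangle\le\mathcal Z(s/2)^s\le C$. For $s\ge1$ we have $(sE^2)^le^{-sE/2}\le Ce^{-E/4}$. Hence for all $s$
$$
\langle(sE^2)^l\rangle=O\big((1+s^{-3})^l\big). \tag{C4}
$$

Now let $s\ge N^{-1/5}$, with $N$ large, and expand $e^{-s(E+X/N)}$ in powers of $sX/N$ through order $M$. Each Taylor term is at most $Ce^{-sE/2}$ in modulus, because $sN\ge1$. By (C2), so is the exact weight of an admissible triple. The triples with $E>\sqrt N$ therefore contribute to each sum at most
$$
Ce^{-s\sqrt N/4}\,\mathcal Z(s/4)=O\big(e^{-cN^{3/10}}\big).
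$$
The triples with $E\le\sqrt N$ are all admissible. If $s\le1$ they have $|sX/N|\le C$, so the Taylor remainder is at most $C(sE^2/N)^{M+1}e^{-sE}$. If $s\ge1$, by (C2) it is at most $C(sE^2/N)^{M+1}e^{-sE/2}\le CN^{-M-1}e^{-E/4}$. Using (C4),
$$
\frac{e^{\beta E_0}Z_N}{\mathcal Z(s)}=\sum_{l=0}^M\frac{\langle(-sX)^l\rangle}{l!\,N^l}+O\Big(\Big[\frac{1+s^{-3}}N\Big]^{M+1}\Big). \tag{C5}
$$
Since $(1+s^{-3})/N\le2N^{-2/5}$, we may take the logarithm. This gives (2.10), where $l!\,c_l$ is the $l$-th cumulant of $-sX$ for $l\ge1$. The bound on $c_l$ follows from (C4).

The leading term is $c_0=g^2s/12-s\varphi^2+\ln\mathcal Z-\frac12\ln(g^2s/4\pi)$. It takes the form stated in (2.10) by the classical transformations of Jacobi and Dedekind,
$$
\sum_ne^{-s(n+\varphi)^2}=\sqrt{\frac\pi s}\sum_ne^{-\pi^2n^2/s}\cos(2\pi n\varphi),
$$
$$
\prod_{j\ge1}(1-e^{-aj})=\sqrt{\frac{2\pi}a}\;e^{\frac a{24}-\frac{\pi^2}{6a}}\prod_{j\ge1}(1-e^{-4\pi^2j/a}),\qquad a=gs.
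$$

For $g=1$, $\chi$ changes sign when a partition is conjugated, and $|\mu|-|\nu|$ changes sign when the two partitions are exchanged. So $c_1=-s\langle X\rangle=0$, as used in (2.14).
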